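# Ample vector bundles of $c_r$-sectional genus two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E$ be an ample vector bundle of rank $r$ on a complex projective $n$-fold $X$, with $1<r<n-1$. We classify the pairs $(X,\mathcal E)$ with $g(X,\mathcal E)=2$, assuming nothing about the sections of $\mathcal E$. For $g(X,\mathcal E)=3$, again with no such assumption, we obtain an explicit list containing six new families, together with one numerical type whose existence is left open. That type requires $r=n-2\ge3$, and we prove that it has no regular section.

## Introduction

Ishihara [I] attached to an ample vector bundle $\mathcal E$ of rank $r<n$ on an $n$-fold $X$ its $c_r$-sectional genus, given by
$$2g(X,\mathcal E)-2=(K_X+(n-r)c_1(\mathcal E))\,c_1(\mathcal E)^{n-r-1}c_r(\mathcal E),$$
and he classified the pairs with $g\le1$. For $1<r<n-1$, Fukuma and Ishihara [FI] treated $g=2$ when $\mathcal E$ has a regular section, and $g=3$ when $\mathcal E$ is spanned. They restrict $\mathcal E$ to a zero locus and apply [Fj2] and [BiLL], so their method needs these hypotheses.

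Here we work on $X$ itself by adjunction theory, as Maeda [M2] and Ishihara [I] did for $g\le1$. Section 1 collects the tools. In Section 2 we show that the genus two list of [FI] holds for all ample bundles, and we classify genus three. The new pairs are four families of projective bundles and two families of quadric fibrations over elliptic curves. One of them has $n-r=3$, which is impossible for spanned bundles.

In Section 3 we show that all the explicit types exist, and we decide which pairs of genus two have a regular section. This supplies the example missing in [FI, (2.2.3)].

One case remains undecided: we do not know whether type (vi) of Theorem 2.2 occurs. The Appendix shows that it cannot have a regular section. Thus the explicit genus three list is complete if $n=4$, if $r\le n-3$, or if $\mathcal E$ has a regular section.

## 1. Preliminaries

We work over $\mathbb C$. Line bundles are written additively, $\equiv$ is numerical equivalence, and $H(\mathcal F)$ is the tautological bundle on the space $\mathbb P(\mathcal F)$ of rank one quotients.

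Unless stated otherwise, $X$ is a smooth projective $n$-fold and $\mathcal E$ is an ample bundle of rank $r$ with $1<r<n-1$. We put
$$m=n-r,\quad K=K_X,\quad L=\det\mathcal E,\quad c_i=c_i(\mathcal E),\quad g=g(X,\mathcal E).$$
The nef value $\tau$ is the least $t\ge0$ such that $K+tL$ is nef.

**Definition 1.1.** A section of $\mathcal E$ is *regular* if its zero scheme is smooth of dimension $m$. The existence of such a section is condition $(*)$ of [FI].

**Definition 1.2.** The pair $(X,\mathcal E)$ is a *scroll of type $(n,r,k)$* over a smooth curve $B$ if $X=\mathbb P_B(\mathcal F)$ and $\mathcal E=H(\mathcal F)\otimes\pi^*\mathcal G$. Here $\pi$ is the projection, $\mathcal F$ and $\mathcal G$ have ranks $n$ and $r$, and $k=r\deg\mathcal F+n\deg\mathcal G$.

**Proposition 1.3.** *If $\lambda$ is a partition with $\lambda_1\le r$, then $s_\lambda=\det(c_{\lambda_i-i+j})$ has positive degree on every subvariety of dimension $|\lambda|$.*

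*Proof.* See [FL]. ∎

**Proposition 1.4.** *If $m=2$, the form $(\alpha,\beta)=\alpha\beta c_r$ on $N^1(X)_{\mathbb R}$ has signature $(1,\rho(X)-1)$.*

*Proof.* See [RT, Theorem 1.1]. ∎

**Proposition 1.5.** *If $\tau r>n-2$, then one of the following holds.*

- (A) *$X=\mathbb P^n$, and $\mathcal E$ is $\mathcal O(1)^{\oplus r}$, $\mathcal O(2)\oplus\mathcal O(1)^{\oplus(r-1)}$, $\mathcal O(3)\oplus\mathcal O(1)^{\oplus(r-1)}$ or $\mathcal O(2)^{\oplus2}\oplus\mathcal O(1)^{\oplus(r-2)}$.*
- (B) *$X=\mathbb Q^n$, and either $\mathcal E=\mathcal O(1)^{\oplus r}$ or $L=\mathcal O(r+1)$.*
- (C) *$-K=(n-1)H$ and $\mathcal E=H^{\oplus r}$ for an ample line bundle $H$.*
- (D) *$(X,\mathcal E)$ is a scroll over a curve.*
- (E) *$\pi:X=\mathbb P_B(\mathcal F)\to B$ is a projective bundle over a curve, $\tau=n/(r+1)$, and there is an exact sequence $0\to2H(\mathcal F)+\pi^*N\to\mathcal E\to H(\mathcal F)\otimes\pi^*\mathcal G\to0$ with $N\in\operatorname{Pic}B$.*
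- (F) *$\pi:X\to B$ is a quadric fibration over a curve and $\mathcal E=H\otimes\pi^*\mathcal G$, where $H$ is $\mathcal O(1)$ on every fiber.*
- (G) *$\pi:X\to S$ is an étale locally trivial $\mathbb P^{n-2}$-bundle over a smooth surface, and $\mathcal E$ is $\mathcal O(1)^{\oplus r}$ on every fiber.*
- (H) *$\pi:X\to X'$ blows up finitely many points of a manifold, with exceptional divisor $\Theta$, and $\mathcal E=\pi^*\mathcal E'(-\Theta)$. The bundle $\mathcal E'$ is ample, and its nef value satisfies $\tau'r<n-1$.*

*In* (F), (G) *and* (H) *we have $\tau r=n-1$.*

*Proof.* These are the entries of [O, Theorem 1.3] with $r\le n-2<\tau r$. The case $m=2$ goes back to [M1]. ∎

**Proposition 1.6.** *Suppose $K+L=0$. In this statement $r=n-1$ is allowed.*

1. *If $r=n-1\ge2$ or $r=n-2\ge3$, then $L-rH$ is nef for some ample line bundle $H$.*
2. *If $(n,r)=(4,2)$, then $\mathcal E$ splits, or $L$ is divisible by $3$, or $\mathbb P(\mathcal E)\simeq\mathbb P^1\times Y$ for some fourfold $Y$.*

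*Proof.* By [W1], [PSW] and [K1], in (1) either $X$ has index at least $r$, or $(X,r)$ is $(\mathbb P^1\times\mathbb P^2,2)$ or $(\mathbb P^2\times\mathbb P^3,3)$; see [K1, Theorems 0.2 and 0.3]. For (2), see [K2, Theorem 0.1] if $\rho(X)=1$, and the classification in [NO] if $\rho(X)\ge2$. ∎

The next lemma takes the place of a section in the estimates of Section 2.

**Lemma 1.7.** *We have $L^mc_r\ge2$. If $(n,r)=(4,2)$ then $L^2c_2\ge3$, and if $m\ge3$ then $L^mc_r\ge4$. Moreover, for $r=2$,*
$$s_{(2,1^{n-2})}^{\,2}>s_{(1^n)}\,s_{(2,2,1^{n-4})}.\tag{1}$$

*Proof.* Let $r=2$, and let $p:\mathbb P(\mathcal E)\to X$ be the projection. Put $x=H(\mathcal E)$ and $y=p^*L-x$. Then $xy=p^*c_2$ and $p_*x^{j+1}=s_{(1^j)}$, so
$$x^{n+1}=s_{(1^n)},\qquad x^ny=s_{(2,1^{n-2})},\qquad x^{n-1}y^2=s_{(2,2,1^{n-4})}.$$
The class $x$ is ample and $y$ is not proportional to it, so the Hodge index theorem gives (1). (For spanned bundles, compare the log-concavity result of [CR].) By (1.3) it follows that $s_{(2,1^{n-2})}\ge2$.

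For any $r$, Pieri's rule gives
$$L^2c_r=s_{(r,2)}+s_{(r,1,1)},\qquad L^3c_r=s_{(r,3)}+2s_{(r,2,1)}+s_{(r,1,1,1)},$$
where $s_{(r,3)}$ is omitted if $r=2$. For $m\ge4$ it writes $L^mc_r$ as a sum of at least six such terms, counted with multiplicity. Every term is a positive integer, and the bounds follow. ∎

## 2. The cases $g(X,\mathcal E)=2$ and $g(X,\mathcal E)=3$

**Theorem 2.1.** *Let $\mathcal E$ be any ample vector bundle of rank $r$ on a smooth projective $n$-fold $X$, with $1<r<n-1$. Then $g(X,\mathcal E)=2$ if and only if $(X,\mathcal E)$ is one of the following:*

- (i) *$(X,H^{\oplus2})$, where $(X,H)$ is a Del Pezzo $4$-fold of degree $1$;*
- (ii) *a scroll of type $(4,2,2)$ over an elliptic curve;*
- (iii) *a scroll of type $(5,3,1)$ over an elliptic curve.*

**Theorem 2.2.** *Under the same hypotheses, $g(X,\mathcal E)=3$ if and only if $(X,\mathcal E)$ is one of the following:*

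- (i) *$(\mathbb P^6,\mathcal O(1)^{\oplus4})$;*
- (ii) *$(\mathbb P^1\times\mathbb P^3,\mathcal O(1,1)^{\oplus2})$;*
- (iii) *$(X,H^{\oplus2})$, where $(X,H)$ is a Del Pezzo $4$-fold of degree $2$;*
- (iv) *a scroll of type $(4,2,4)$, $(5,2,1)$, $(5,3,2)$ or $(7,5,1)$ over an elliptic curve;*
- (v) *$(n,r)=(4,2)$ or $(5,3)$, $X\in|2H(\mathcal F)+\pi^*P|$ on $\mathbb P_B(\mathcal F)$, and $\mathcal E=(H(\mathcal F)\otimes\pi^*\mathcal G)|_X$, where $B$ is an elliptic curve and $\mathcal F,\mathcal G,P$ have ranks $n+1,r,1$ and degrees $-2,1,1$ respectively;*
- (vi) *$r=n-2\ge3$, $K+L$ is nef, $L^2c_r=2$, $KLc_r=0$ and $(K+L)^2c_r\in\{1,2\}$.*

**2.3. Proof of Theorems 2.1 and 2.2.** Assume $2g-2\in\{2,4\}$. The formulas below also show that each listed pair has the stated genus. When $X$ is fibered over a curve $B$, we write $f$ for a fiber and $b$ for the genus of $B$.

**(2.3.1) Cases (A), (B) and (C).** For $\mathcal O(1)^{\oplus r}$ on $\mathbb P^n$, for $\mathcal O(1)^{\oplus r}$ on $\mathbb Q^n$, and in case (C), the value of $2g-2$ is respectively
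$$((m-1)(r-1)-2)r^{m-1},\quad 2((m-1)(r-1)-1)r^{m-1},\quad (m-1)(r-1)r^{m-1}H^n.$$
This yields exactly (2.1; i), (2.2; i) and (2.2; iii).

In the rest of (A) and (B) we have $L=\mathcal O(d)$ with $d\ge r+1\ge3$. On $\mathbb P^n$ we then have $md-n-1\ge1$ and $\deg c_r\ge2$. On $\mathbb Q^n$ we have $md-n\ge2$. In both cases $2g-2\ge6$.

**(2.3.2) Case (D).** Put $\delta=L/r$. Then $c_r\equiv\delta^r$, $\delta^n=k/r>0$ and $K\equiv-n\delta+(k/r+2b-2)f$. Hence
$$2g-2=r^{m-2}\bigl((m-1)(r-1)k+2r(b-1)\bigr).$$
This exceeds $4$ if $b\ge2$. For $b=1$ the solutions are (2.1; ii), (2.1; iii) and (2.2; iv).

For $b=0$ write $\mathcal F=\bigoplus\mathcal O(a_i)$ and $\mathcal G=\bigoplus\mathcal O(b_j)$. Ampleness gives $a_i+b_j\ge1$, so $k=\sum_{i,j}(a_i+b_j)\ge nr$. This forces $m=r=2$ and $a_i+b_j=1$ for all $i,j$, which is (2.2; ii).

**(2.3.3) The case $m\ge3$.** If $\tau r>n-1$, we are in one of (A)–(D). Otherwise $K+\frac{n-1}{r}L$ is nef, and (1.7) gives
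$$2g-2\ge\Bigl(m-\frac{n-1}{r}\Bigr)L^mc_r=\frac{(m-1)(r-1)}{r}L^mc_r\ge4.$$
So equality holds throughout. Thus $(n,r)=(5,2)$, and the nef divisor $K+2L$ satisfies $(K+2L)L^2c_2=0$.

Apply (1.4) on a smooth divisor in a multiple of $L$. It gives $(K+2L)L^4=0$, and hence $K+2L\equiv0$. So $X$ is Fano, and every rational curve has anticanonical degree at least $4>n/2+1$. By [W2] this implies $\rho(X)=1$. Since $\tau r=4$, we are in (A), (B) or (C).

From now on $m=2$. Put $\ell=L^2c_r$ and $A=K+L$. With the notation of (1.4), and by (1.7),
$$2g-2=(A,L)+\ell,\qquad \ell\ge2,\qquad r+\ell\ge5.\tag{2}$$
If $A$ is not nef, then (1.5) applies.

**(2.3.4) Cases (E) and (F).** Here $K+\tau L\equiv tf$ with $t\ge0$. We claim that $t>0$. Otherwise $X$ is Fano and has an extremal ray not contracted by $\pi$. Its length is at least $\tau r>2$, so by [W3, Theorem 1.1] its contraction has a fiber of dimension at least $2$. Such a fiber contains a curve contracted by $\pi$, a contradiction.

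In (E) we therefore have $(r+1)K+(r+2)L\equiv jf$ for an integer $j\ge1$. Since $(f,L)=2(r+1)$,
$$2g-2=2j+\frac{r\ell}{r+1}.$$
This forces $r=2$ and $\ell=3$. But then $c_2\equiv(2H+\beta f)(H+\gamma f)$ with $H=H(\mathcal F)$ and $\beta,\gamma\in\mathbb Z$. So $c_2^2$ is divisible by $4$, contrary to $0<c_2^2=s_{(2,2)}<\ell$.

In (F) we use the discriminant, as Fujita does for line bundles [Fj1]. Put $\mathcal F=\pi_*H$. Then $X$ is a divisor on $\mathbb P(\mathcal F)$ of numerical class $2H+\beta f$. Put $e=\deg\mathcal F$, $\gamma=\deg\mathcal G$ and $\delta=L/r$. Then $c_r\equiv\delta^r$ and $rK+(n-1)L\equiv jf$. The numbers
$$j=r(2b-2+e+\beta)+(n-1)\gamma,\qquad k:=r\delta^n=r(2e+\beta)+2n\gamma$$
are positive integers, and $2g-2=2j+(r-1)k$. Hence $g=3$, $j=1$, and $(r,k)=(2,2)$ or $(3,1)$.

The discriminant has degree $\sigma=2e+(n+1)\beta\ge0$, and
$$2n\bigl(j-2r(b-1)\bigr)=(n-1)k+r\sigma>0.$$
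So $b\le1$. If $b=0$, twist $H$ so that the smallest summand of $\mathcal G$ is trivial. Then $H$ is ample and $\gamma\ge0$, so $k=rH^n+2n\gamma\le2$ gives $r=2$ and $\gamma=0$. This makes $j$ even, a contradiction. Thus $b=1$.

For both values of $(r,k)$, the formula for $k$ shows that $\beta$ is odd. We twist $H$ so that $\beta=1$. The formulas for $j$ and $k$ then give $e=-2$ and $\gamma=1$, which is (2.2; v).

**(2.3.5) Case (G).** The line bundle $\Delta=A-\pi^*K_S$ is $\mathcal O(-1)$ on the fibers. Hence $X=\mathbb P_S(\mathcal F)$ and $\mathcal E=H\otimes\pi^*\mathcal G$, where $H=H(\mathcal F)$ and $\mathcal F,\mathcal G$ have ranks $r+1,r$. Put $w=r\det\mathcal F+(r+1)\det\mathcal G$. Then
$$\Delta=\pi^*(\det\mathcal F+\det\mathcal G)-H,\qquad L=\pi^*w-r\Delta.$$
For divisors $\alpha,\alpha'$ on $S$ we have $(\pi^*\alpha,\pi^*\alpha')=\alpha\alpha'$ and $(\pi^*\alpha,\Delta)=0$. So $z=-(\Delta,\Delta)$ is a positive integer by (1.4). With $y=-K_Sw$ we obtain
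$$w^2=r^2z+\ell,\qquad 2g-2=rz+\ell-y.$$
Also $wC=(L,\pi^*C)>0$ for every curve $C$, so $w$ is ample. From $g\le3$ and (2) we get
$$y\ge rz+\ell-4\ge1,\qquad w^2\le ry+2r+2.\tag{3}$$

On a smooth rational curve $C\subset S$, let $a_i$ and $b_j$ be the splitting degrees of $\mathcal F$ and $\mathcal G$. Then $a_i+b_j\ge1$, so
$$wC=\sum_{i,j}(a_i+b_j)\ge R:=r(r+1).$$
If $r=2$, this sum has the form $6+2u+3v$ with integers $u,v\ge0$. In that case $wC\ne7$.

Since $y>0$, the nef value $t$ of $(S,w)$ is positive. It is attained on a line in $S=\mathbb P^2$, on a $(-1)$-curve, or on a fiber of a $\mathbb P^1$-bundle.

- If $S=\mathbb P^2$ and $w=\mathcal O(j)$, then $j\ge R$ and $j(j-3r)\le2r+2$. So $r=2$ and $j=6$, and all $a_i+b_j$ equal $1$ on every line. By [OSS, I.3.2.1], $(X,\mathcal E)=(\mathbb P^2\times\mathbb P^2,\mathcal O(1,1)^{\oplus2})$. This has genus $7$.
- In the case of a $(-1)$-curve, $t\le1/R$. Then $(K_S+tw)w\ge0$ gives $w^2\ge Ry$.
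- Suppose $S$ is a $\mathbb P^1$-bundle over a curve of genus $b$, and $t=2/j$, where $j\ge R$ is the degree of $w$ on a fiber. If $b=0$, then $w^2\ge Ry/2$. Also $y\ge4R$, because $-K_S$ is a sum of at least four smooth rational curves. Then $w^2-ry\ge y>2r+2$, contrary to (3). So $b\ge1$, and $(K_S+tw)^2=0$ gives $w^2=jy+2j^2(b-1)\ge Ry$.

Thus $w^2\ge Ry$. By (3), $r=2$, $y=z=1$, $\ell=3$ and $w^2=7$. The Hodge index theorem gives $K_S^2\le0$, so $0\le(K_S+tw)^2\le t(7t-2)$ and $t>1/6$. We are therefore in the last case, and $7=j+2j^2(b-1)$ gives $j=7$. This value was excluded above.

**(2.3.6) Case (H).** We have $A=\pi^*(K_{X'}+\det\mathcal E')+\Theta$ and $(\Theta,L)\ge r$. If $K_{X'}+\det\mathcal E'$ is nef, then $2g-2\ge r+\ell\ge5$.

Otherwise $n-2<\tau'r<n-1$, so $(X',\mathcal E')$ is of type (A), (B) or (E). A line then passes through each blown-up point. Since $\mathcal E$ is ample, every summand of $\mathcal E'$ on a line has degree greater than the number of blown-up points on it. The only possibility is $(\mathbb P^4,\mathcal O(2)^{\oplus2})$ blown up at one point, and there $2g-2=46$.

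**(2.3.7) The case $A\equiv0$.** Now $X$ is Fano, $A=0$ and $\ell\le4$. If $r\ge3$, or if $L$ is divisible by $3$, then $\ell\ge9$ by (1.6; 1) and (1.3). So $r=2$, and two cases of (1.6; 2) remain. Note that on a fourfold with canonical class $-2H$, the sectional genus formula makes $H^4$ even.

If $\mathcal E=H_1\oplus H_2$, then $\ell\le4$ forces $(H_i,H_j)=1$ for all $i,j$. By (1.4), $H_1\equiv H_2$. So $K\equiv-2H_1$ and $H_1^4=1$, a contradiction.

If $\mathbb P(\mathcal E)\simeq\mathbb P^1\times Y$, then $-K_{\mathbb P(\mathcal E)}=2H(\mathcal E)$ gives $-K_Y=2H$ and $s_{(1^4)}=H(\mathcal E)^5=5H^4\ge10$. This contradicts (1), since $s_{(2,1,1)}\le\ell-1\le3$.

**(2.3.8) The case where $A$ is nef and $A\not\equiv0$.** By the base point free theorem, $A$ is the pull-back of an ample line bundle under a fibration $X\to Y$.

If $(A,A)=0$, then $Y$ is a curve by (1.3). Applying (1.6; 1) to a general fiber gives $(A,L)\ge r$, contrary to (2). So $(A,A)\ge1$, and (1.4) gives
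$$(A,L)^2\ge(A,A)\,\ell\ge2.$$
By (2) we get $(A,L)=\ell=2$ and $r\ge3$, and then $(A,A)\le2$. This is (2.2; vi). ∎

## 3. Existence and regular sections

**Theorem 3.1.** *A pair of type* (2.2; vi) *has no regular section. Hence, if $g=3$ and $\mathcal E$ has a regular section, then $(X,\mathcal E)$ is one of* (2.2; i–v).

*Proof.* Let $Z$ be the zero locus of a regular section. On every component of $Z$ we have $0<c_2<L^2$, so $L^2c_r=2$ shows that $Z$ is connected. The divisor $K_Z=(K+L)|_Z$ is nef and big, and $L_Z^2=K_ZL_Z=2$. Since $r\ge3$, this contradicts the theorem of the Appendix. ∎

**Proposition 3.2.** *All the types in* (2.1) *and* (2.2; i–v) *occur, for each listed value of $(n,r)$ and $k$.*

*Proof.* The Del Pezzo manifolds are constructed in [Fj1]. Over an elliptic curve $B$ we take $\mathcal G$ semistable [A], of slope $\mu$. Its $\mathbb Q$-twist of degree zero is nef. So $H\otimes\pi^*\mathcal G$ is ample whenever $\delta=H+\mu f$ is ample. For scrolls this holds if $\mathcal F$ is semistable and $k>0$.

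For (2.2; v), choose an isogeny $u:B'\to B$ with cyclic kernel $\Gamma$ of order $n+1$. Choose $M\in\operatorname{Pic}B'$ of degree $-2$ and $P\in\operatorname{Pic}B$ of degree $1$. Put $\mathcal F=u_*M$. It has degree $-2$, and it is semistable because $u^*\mathcal F=\bigoplus_{\gamma\in\Gamma}\gamma^*M$.

The bundle $\Lambda=2M+u^*P$ has degree $n-3\in\{1,2\}$. A general section $s$ of $\Lambda$ has simple zeros with distinct images in $B$. The $\Gamma$-invariant equation
$$\sum_{\gamma\in\Gamma}(\gamma^*s)\,x_\gamma^2=0$$
defines a smooth divisor on $\mathbb P(u^*\mathcal F)$, because its coefficients have simple and pairwise disjoint zeros. It descends to a smooth $X\in|2H(\mathcal F)+\pi^*P|$.

If $n=4$, then $\delta=H+f/2$ is ample on $\mathbb P(\mathcal F)$, since $-2/5+1/2>0$.

If $n=5$, let $\gamma$ generate $\Gamma$. Then $\eta=\gamma^*M-M$ has order $3$. Let $v:B''\to B'$ be the associated étale triple cover. Over $B''$, the space $\mathbb P(\mathcal F)$ becomes $B''\times\mathbb P^5$, and $\delta=H+f/3$ becomes numerically $\mathcal O_{\mathbb P^5}(1)$. The translates of $s$ by $i\gamma$ and $(i+3)\gamma$ have different zeros, so they form a basis of $H^0(\Lambda+2i\eta)$. Hence the six coefficients are linearly independent in
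$$H^0(v^*\Lambda)=\bigoplus_{i=0}^2H^0(\Lambda+2i\eta).$$
So $X\times_BB''\to\mathbb P^5$ is finite, and $\delta$ is ample on $X$. ∎

**Proposition 3.3.**

1. *Every scroll of type $(n,r,1)$ over an elliptic curve has a regular section. This applies in particular to* (2.1; iii).
2. *A pair of genus two has no regular section if and only if it is of type* (2.1; ii) *with $\mathcal G\simeq M^{\oplus2}$ for a line bundle $M$.*

*Proof.* A section of $\mathcal E$ on a scroll is a map $\mathcal G^\vee\to\mathcal F$, and it is regular if it embeds $\mathcal G^\vee$ as a subbundle. Restricting $\mathcal E$ to $\mathbb P(\mathcal F')$ shows that $\mu(\mathcal F')+\mu(\mathcal G')>0$ for all nonzero quotient bundles $\mathcal F'$ of $\mathcal F$ and $\mathcal G'$ of $\mathcal G$.

(1) Since $\deg(\mathcal F\otimes\mathcal G)=1$, this inequality makes $\mathcal F$ and $\mathcal G$ indecomposable. Each has coprime rank and degree, so each is stable. By Riemann–Roch there is a nonzero map $\mathcal G^\vee\to\mathcal F$. Let $I$ be the saturation of its image, of rank $i\le r$. Then
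$$\frac1{nr}=\mu(\mathcal F)-\mu(\mathcal G^\vee)\ge\mu(\mathcal F)-\mu(I)\ge\frac1{ni}.$$
So $i=r$ and $\deg I=\deg\mathcal G^\vee$, and the map is an isomorphism onto $I$.

(2) In (2.1; i), two general members of $|H|$ meet in a smooth surface [Fj1]. In (2.1; ii) we twist so that $(\deg\mathcal F,\deg\mathcal G)$ is $(-1,1)$ or $(1,0)$.

In the first case $\mathcal G$ is stable, and $\mathcal F$ has a stable summand $\mathcal F_0$ of degree $-1$ and rank $3$ or $4$. By Riemann–Roch there is a nonzero map $\mathcal G^\vee\to\mathcal F_0$. Its saturated image has rank at most $2$ and slope in $[-1/2,0)$, so the map embeds $\mathcal G^\vee$ as a subbundle.

In the second case $\mathcal F$ is stable, $\mathcal G$ is semistable, and $\dim\operatorname{Hom}(\mathcal G^\vee,\mathcal F)=2$. A map of rank two is a subbundle embedding. A map of rank one factors through a degree zero quotient line bundle $N$ of $\mathcal G^\vee$, and $\dim\operatorname{Hom}(N,\mathcal F)=1$. Unless $\mathcal G\simeq M^{\oplus2}$, there are at most two such quotients, so a general map has rank two. If $\mathcal G\simeq M^{\oplus2}$, every section vanishes on a divisor. ∎

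By the proof of (3.2), the exceptional pairs in (3.3; 2) exist. They are not covered by [FI, Theorem 2.1].

## Appendix

**Theorem.** *A minimal surface $Z$ of general type carries no ample vector bundle of rank at least $3$ with $c_1^2=K_Zc_1=2$.*

Suppose that such a bundle exists. From here on $L$ is its determinant, $K=K_Z$, $\chi=\chi(\mathcal O_Z)$ and $q=q(Z)$. By the Hodge index theorem, either $K^2=1$, or $K^2=2$ and $K\equiv L$. Let $T$ be the group of numerically trivial line bundles, and let $G=\pi_1^{\rm alg}(Z)$. We write $\hom$ for $\dim\operatorname{Hom}$.

**Lemma A.** *If $q=0$, then $|G|\le9$. If $q>0$, then $K^2=2$, $\chi=q=1$ and $G\simeq\widehat{\mathbb Z}^2$. In both cases $h^1(\eta)=0$ and $h^0(K+\eta)=\chi$ for every nonzero torsion $\eta\in T$.*

*Proof.* Let $q=0$. Noether's inequality on a connected étale cover of degree $N$ gives $N(2\chi-K^2)\le6$. For the remaining case $K^2=2$, $\chi=1$, the bound is Reid's; see [MP, Proposition 2.1].

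Let $q>0$. Then $K^2\ge2p_g\ge2q$ by [De], so $K^2=2$ and $\chi=q=1$. Let $Y\to Z$ be a connected étale cover. Let $Y\to B'$ be the Stein factorization of the map to the Albanese curve $B$ of $Z$, with base genus $b$ and fiber genus $\gamma$. The slope inequality [X] gives
$$2\chi(\mathcal O_Y)=K_Y^2\ge(4-4/\gamma)\chi(\mathcal O_Y)+(4+4/\gamma)(\gamma-1)(b-1).$$
So $\gamma=2$ and $b=1$. This holds also for $Y=Z$, so $Y=Z\times_BB'$. Thus $G\simeq\pi_1^{\rm alg}(B)$.

In both cases every connected étale cover has irregularity $q$, which gives the last assertion. ∎

Call a bundle $V$ *special* if it is ample of rank $v\ge2$ and $c_1(V)\equiv L$. Then $c_2(V)=1$, because $0<c_2<c_1^2$. Put
$$S(V)=\{\alpha\in T:\hom(\alpha,V)>0\},\qquad c(V)=\det V-K.$$
Riemann–Roch and Serre duality give
$$\hom(\alpha,V)+\hom(V,K+\alpha)\ge v\chi-1\qquad(\alpha\in T).\tag{4}$$
If $v=2$, the second term equals $\hom(c(V)-\alpha,V)$. Call a subsheaf of $V$ *flat* if it is locally free of rank less than $v$, with $c_1\equiv0$ and $c_2=0$.

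**Lemma B.** *Let $V$ be special.*

1. *Every subsheaf of rank less than $v$ has $L$-degree at most $0$.*
2. *Let $U\subset V$ be flat. If $V/U$ has rank at least $2$, it is special. Otherwise $V/U=I_p\otimes L'$ for a point $p$ and some $L'\equiv L$, and $LC>\operatorname{mult}_pC$ for every curve $C$.*
3. *Let $\varphi:V\to K+\alpha$ be nonzero, with $\alpha\in T$. Then $K$ is ample. Moreover, either $\varphi$ is surjective, or $K^2=2$ and $\varphi$ has one simple zero and flat kernel.*

*Proof.* Let $Q\ne0$ be a torsion-free quotient of $V$. The map $V\to Q^{\vee\vee}$ is generically surjective on every curve. So nefness of the $\mathbb Q$-twist by $-\varepsilon L$ passes to $Q^{\vee\vee}$, which is therefore ample. The Hodge index theorem gives $c_1(Q)L\ge2$, and (1) follows.

(2) By (1), $U$ is saturated. The quotient $Q=V/U$ satisfies
$$1=c_2(Q)=c_2(Q^{\vee\vee})+\operatorname{length}(Q^{\vee\vee}/Q).$$
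In rank at least $2$ we have $c_2(Q^{\vee\vee})>0$, so $Q$ is locally free. In rank one the length is $1$. Then the pull-back of $V$ to the normalization of an integral curve $C$ has a quotient of degree $LC-\operatorname{mult}_pC$, which must be positive.

(3) The image is $I_W\otimes M$ with $W$ finite, $M$ ample and $ML\ge2=KL$. Hence $M=K+\alpha$. The kernel $U$ has $c_1(U)\equiv L-K$, so it is $L$-semistable by (1). Bogomolov's inequality gives $2(v-1)c_2(U)\ge-(v-2)$. Thus $0\le c_2(U)=K^2-1-\operatorname{length}W$. ∎

Take $j\le v$ nonzero maps $\sigma_i:\alpha_i\to V$ with $\alpha_i\in T$, such that those with the same source are linearly independent. By (B; 2) and induction on $j$, the map $\bigoplus\alpha_i\to V$ is injective. We use this repeatedly.

**Lemma C.** *Let $V$ be special.*

1. *If $v\le3$, then $\hom(\alpha,V)\le1$ for all $\alpha\in T$.*
2. *If $v=2$, the zeros $p_\alpha$ of the nonzero maps $\alpha\to V$, for $\alpha\in S(V)$, are pairwise distinct.*
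3. *If $v=3$, then $S(V)$ contains no coset of a subgroup of order $3$.*

*Proof.* Let $v=2$ and take $\sigma_1,\sigma_2$ as above. Each $\sigma_i$ has one simple zero $p_i$. The divisor $D=\{\sigma_1\wedge\sigma_2=0\}\equiv L$ contains both points. By (B; 2), $D$ is integral and smooth at $p_1$ and $p_2$; smoothness also forces $p_1\ne p_2$. On $D$ the two sections generate a line subbundle of $V$, so
$$\alpha_1|_D+p_1\sim\alpha_2|_D+p_2.$$
As $p_a(D)=3$, we have $\alpha_1\ne\alpha_2$. This proves the assertions for $v=2$.

Let $v=3$ and suppose $\hom(\alpha,V)\ge2$. Then $V$ is an extension of some $I_p\otimes L'$ by $\alpha^{\oplus2}$. By Kodaira vanishing, $\operatorname{Ext}^1(I_p\otimes L',\alpha)$ has dimension at most $1$. So $\alpha$ is a direct summand of $V$, contrary to ampleness.

Suppose that $\{\alpha_0,\alpha_1,\alpha_2\}\subset S(V)$ is a coset as in (3). Let $D=\{\sigma_0\wedge\sigma_1\wedge\sigma_2=0\}$, and let $p_i$ be the point where the two sections other than $\sigma_i$ are dependent. Apply the rank two argument to each $V/\alpha_i$. It shows that the $p_i$ are distinct smooth points of the integral curve $D$, and that the class $p_i-\alpha_i|_D$ does not depend on $i$. Hence
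$$2p_0\sim p_1+p_2,\qquad 2p_1\sim p_0+p_2.$$
These two different pencils map $D$ birationally onto a curve of type $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. This contradicts $p_a(D)=3$. ∎

*Proof of the Theorem.*

**(I) The case $K^2=1$.** Here $q=0$. Let $V$ be special and put $h=\hom(V,K+\alpha)$. By (B; 3), the map $V\to(K+\alpha)^{\oplus h}$ is surjective. Since $L\not\equiv vK$, we have $h\le v-1$.

**Claim.** *If $v\ge3$, then $S(V)=T$.*

Suppose $\alpha\notin S(V)$. By (4), $\chi=1$ and $h=v-1$; in particular $K$ is ample. The kernel is a line bundle $N\equiv L-hK$, so $1=c_2(V)=h(3-h)/2$ and $h=2$. By (B; 1), $K+\alpha$ does not split off, so $h^1(N-K-\alpha)\ge2$. Put $M=2K+\alpha-N$. Then $M^2=KM=2$, $\chi(M)=1$, $h^1(M)\ge2$ and $h^2(M)=0$. Hence $h^0(M)\ge3$.

A curve of $K$-degree $1$ cannot move. Indeed, by parity and the Hodge index theorem it would be numerically equivalent to $K$, and such a line bundle has at most one section by Lemma A. So $|M|$ has no fixed part and is not composed with a pencil. As $Z$ is not rational, $|M|$ defines a morphism of degree $2$ onto $\mathbb P^2$.

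A general member of $|M|$ has genus $3$, so the branch curve has degree $8$. Since $Z$ is the minimal resolution of the normal double plane, $K=M-\Theta$ with $\Theta$ effective and contracted. Now $K\Theta=1$, so $\Theta$ is integral. The lines through its image give $p_g\ge2$, contrary to $\chi=1$. This proves the Claim.

Dividing by sections, we obtain a special $V$ of rank $3$, and $S(V)=T$. For $\alpha\in T$ we have $\hom(\alpha,V/\alpha)=0$, by (C; 1) and $q=0$. So (4) gives $\chi=1$ and a sequence
$$0\to N_\alpha\to V/\alpha\to K+\alpha\to0,$$
which does not split by (B; 1). Again $K$ is ample.

Put $\Gamma_\alpha=3K-\det V+3\alpha$. By Serre duality $h^1(\Gamma_\alpha)>0$, while $\chi(\Gamma_\alpha)=h^2(\Gamma_\alpha)=0$. So $\Gamma_\alpha$ is effective. Since $K\Gamma_\alpha=1$ and $\Gamma_\alpha\Gamma_0=-1$, all these classes are represented by the same integral curve $\Gamma$, of arithmetic genus one. Thus $3T=0$, and $T=0$ by (C; 3). So $Z$ is a numerical Godeaux surface without torsion, and $|3K|$ has no base points [Mi].

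Write $V_0=V/\mathcal O_Z$, so that $N_0=2K-\Gamma$. The extension class of $V_0$ is a nonzero element
$$t\in H^1(K-\Gamma)\simeq H^0(\Gamma,K|_\Gamma),$$
and $t$ vanishes at some point $x\in\Gamma$. The cohomology sequence gives
$$H^1(V_0\otimes K)\simeq H^0(\Gamma,3K|_\Gamma)\big/\bigl(H^0(3K)|_\Gamma+t\cdot H^0(2K)|_\Gamma\bigr).$$
The space $H^0(\Gamma,3K|_\Gamma)$ has dimension $3$. We have $h^0(2K)=2$, and $h^0(2K-\Gamma)=0$ because $2K-\Gamma$ is nontrivial of $L$-degree zero. So $t\cdot H^0(2K)|_\Gamma$ is a two-dimensional space of sections vanishing at $x$. Some tricanonical section does not vanish at $x$, so the quotient is zero. Hence $\operatorname{Ext}^1(V_0,\mathcal O_Z)=0$ and $V=\mathcal O_Z\oplus V_0$, contrary to ampleness.

**(II) The case $K^2=2$.** For special $V$ we have
$$c_2(V^\vee\otimes K)=1+(v-1)(v-2)\ne0.$$
If $\nu\notin S(V)$, then $\hom(V,K+\nu)\ge v-1$ by (4). A bundle with $c_2\ne0$ has no trivial subbundle of corank one, so some nonzero map $V\to K+\nu$ has a zero. By (B; 3):

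(†) *If $\nu\notin S(V)$, then $V$ has a flat subsheaf of rank $v-1$ and determinant $c(V)-\nu$.*

It follows that every special $V$ has a flat subsheaf $U$ of rank $v-1$. Indeed, we use (†) if $h^0(V)=0$, and otherwise we divide by a section and use induction on $v$.

A flat subsheaf is $L$-semistable by (B; 1). By [S, Theorem 2] and [Do], it is an iterated extension of bundles given by irreducible unitary representations of $\pi_1(Z)$. Finitely generated linear groups are residually finite. So by Lemma A these representations are one-dimensional if $q>0$, and they factor through $G$ if $q=0$.

**(II-1) The case $q>0$.** Dividing by a step of the filtration of $U$, we obtain a special $V$ of rank $2$. Put $c=c(V)$. By Lemma A, $T$ is an elliptic curve. By (4) it is the union of the closed sets $S(V)$ and $c-S(V)$, so $S(V)=T$.

For nonzero torsion $\eta$, let $D_\eta$ be the unique member of $|K+\eta|$. If $\alpha\ne c-\eta-\alpha$, the wedge product of the two corresponding sections of $V$ defines $D_\eta$. So $D_\eta$ is integral and contains all but finitely many of the infinitely many points $p_\alpha$. Then $D_\eta$ does not depend on $\eta$, which is absurd.

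**(II-2) The case $q=0$.** All étale covers have irregularity zero and $|G|\le9$. So every flat subsheaf is a direct sum of irreducible ones of rank $1$ or $2$. Dividing by a summand of $U$, we obtain a special $V$ of rank $3$. Put $S=S(V)$ and $c=c(V)$.

First, $S\ne\emptyset$. Otherwise (†) gives, for every $\nu\in T$, an irreducible two-dimensional representation of $G$ with determinant $c-\nu$. But a nonabelian group of order at most $9$ has only one such representation, and it has at least two one-dimensional characters.

Let $\alpha\in S$. Then $\hom(\alpha,V/\alpha)=0$, so (4) and (C; 1) give
$$1\ge\hom(c-2\alpha,V/\alpha)\ge2\chi-1.$$
Hence $p_g=0$ and $c-2\alpha\ne\alpha$. By Lemma A the map lifts to $V$. Thus $\theta(\alpha)=c-2\alpha$ maps $S$ to itself without fixed points. Also, no three distinct elements of $S$ have sum $c$, since the wedge product of their sections would be a nonzero section of $K$.

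Put $d=\theta(\alpha)-\alpha=c-3\alpha$. Replacing $\alpha$ by $\theta(\alpha)$ multiplies $d$ by $-2$. So we may assume that $d$ has odd order $e\in\{3,5,7,9\}$. Iterating $\theta$ gives
$$\alpha+ud\in S\qquad\text{for }u=0,1,-1,3,-5,11.$$
By (C; 3), $e\ne3$. The elements $\alpha$, $\alpha-d$, $\alpha+2d$ are then distinct with sum $c$, so $\alpha+2d\notin S$. This excludes $e=7$ and $e=9$.

Therefore $G\simeq\mathbb Z/5$. After twisting $V$ by $-(\alpha+2d)$ we have $\det V=K$ and $S=\{d,2d,3d,4d\}$. Choose nonzero maps $\sigma_j:jd\to V$, and put
$$\varphi=\sigma_1\wedge\sigma_4,\qquad\varphi'=\sigma_2\wedge\sigma_3\qquad\text{in }\operatorname{Hom}(V,K).$$
Their kernels $U=d\oplus4d$ and $U'=2d\oplus3d$ are the only flat subsheaves of rank $2$ with trivial determinant. By Lemma B, each of $\varphi,\varphi'$ has one simple zero, and no other member of their pencil has a zero. So the associated section of $(V^\vee\otimes K)\boxtimes\mathcal O(1)$ on $Z\times\mathbb P^1$ has exactly two zeros.

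We show that both are simple. Let $p$ be the zero of $\varphi$. Since $\varphi(\sigma_1)=0$, the differential $d\varphi_p$, which has rank $2$, takes values in the annihilator of $\sigma_1(p)$. The section $\varphi'(\sigma_1)$ is nonzero. If it vanished at $p$, it would give a nonzero map $d\to I_p\otimes K=V/U$. This map would lift to $V$, since $\operatorname{Ext}^1(d,U)=0$, contrary to $\hom(d,V)=1$. So $\varphi'(p)$ does not annihilate $\sigma_1(p)$, and the zero is simple. The same argument applies to $\varphi'$.

The top Chern number of this bundle is therefore $2$. But it equals $c_2(V^\vee\otimes K)=3$. This contradiction completes the proof. ∎
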